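\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{Undecidability of the Henkin Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\HL}{\mathsf{H}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\maketitle

\begin{abstract}
The Henkin logic $\HL$, axiomatized over $\mathsf{K}$ by $\Box(\Box P\leftrightarrow P)\rightarrow\Box P$, is the textbook example of a Kripke incomplete modal logic. We prove that $\HL$ is undecidable. This holds for formulas with one atom, and also for formulas of modal depth three, and both bounds are exact. We further show that $\HL$ has neither Craig nor deductive interpolation.
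\end{abstract}

\section{Introduction}

The Henkin logic $\HL$, also called $\mathsf{KH}$, is the normal modal logic with the axiom $\Box(\Box P\leftrightarrow P)\rightarrow\Box P$. The axiom expresses the positive answer to Henkin's question \cite{Hen52}: a sentence provably equivalent to its own provability is provable. It differs in one connective from L\"ob's axiom for the provability logic $\GL$. By results of Magari \cite{Mag82} and of Boolos and Sambin \cite{BooSam85}, $\HL$ has the same Kripke frames as $\GL$ but does not prove $\Box P\rightarrow\Box\Box P$. With the simpler countermodel found by Cresswell \cite{Cre87}, this became a standard illustration of Kripke incompleteness (see \cite{Boo93,HugCre96}). Holliday and Litak \cite{HolLit19} regard $\HL$ as the most natural unimodal example of the phenomenon.

While $\GL$ is decidable and has Craig interpolation \cite{Boo93}, neither question has, to our knowledge, been answered for $\HL$. Incompleteness excludes the finite model property, but it does not exclude decidability \cite{Cre84}. We show that $\HL$ is undecidable and that it lacks interpolation.

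Undecidable finitely axiomatizable modal logics go back to Thomason \cite{Tho75} and Isard \cite{Isa77} (see \cite[Chapter 16]{ChaZak97}). The axioms of these logics were designed to encode an undecidable problem. Other undecidable unimodal logics have been defined by classes of frames \cite{HemSch11,Sha10}. In contrast, $\HL$ has a single short axiom of independent origin, with one atom and of modal depth two. Neither number can be lowered. Logics with finitely many axioms of modal depth at most one are decidable \cite{Lew74}, and provability from finitely many atom-free axioms reduces to global consequence in $\mathsf{K}$, which is decidable.

Our proof rests on the observation that Henkin's axiom permits a failure of transitivity only in the presence of arbitrarily long paths. By forbidding selected paths, a formula can enforce enough transitivity to pass the counters of a Minsky machine from a point to its predecessor. One more use of the axiom then demands arbitrarily long computations. Three ingredients are borrowed: Cresswell's model \cite{Cre87}, which is the building block of our countermodels, the customary representation of counters by nested diamonds (cf.\ \cite{ChaZak97}), and the coding of several atoms by one (cf.\ \cite{Hal95,ChaRyb03}).

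Section 2 contains two lemmas on models of $\HL$. We prove undecidability in Section 3 and the exactness of the bounds in Section 4. The counterexample to interpolation is given in Section 5.

\section{Preliminaries}

\textit{Formulas} are built from atoms $P,Q,\ldots$ by Boolean connectives and $\Box$. We write $\Diamond A$ for $\neg\Box\neg A$. The \textit{depth} of a formula is the maximal number of nested modal operators in it. The logic $\HL$ is given by the following calculus.

\textit{Axioms:}
\begin{itemize}
\item[(i)] Boolean tautologies;
\item[(ii)] $\Box(A\rightarrow B)\rightarrow(\Box A\rightarrow\Box B)$;
\item[(iii)] $\Box(\Box A\leftrightarrow A)\rightarrow\Box A$.
\end{itemize}

\textit{Rules:} modus ponens and necessitation.

\medskip
Consider a Kripke model with accessibility relation $R$. We say that $x$ \textit{sees} $y$ if $xRy$, and we put $R(x)=\{y\colon xRy\}$. A formula $A$ is \textit{balanced} on a set of points $S$ if $A\leftrightarrow\Box A$ is true at every point of $S$. Here $\Box$ is evaluated in the whole model, and points of $S$ may see points outside $S$. Thus, if $A$ is balanced on $S$ and $x\in S$, we may make the following two inferences:
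\begin{description}
\item[(up)] if $A$ is true throughout $R(x)$, then $A$ is true at $x$;
\item[(down)] if $A$ is true at $x$, then $A$ is true throughout $R(x)$.
\end{description}
We call $S$ a \textit{Henkin set} if every formula balanced on $S$ is true throughout $S$. An \textit{$\HL$-model} is a model in which all sets $R(x)$ are Henkin sets. This just means that all instances of (iii) are true at all points. Hence induction on proofs and the canonical model construction give the following.

\begin{prop}\label{compl}
$\HL\vdash A$ if and only if $A$ is true at all points of all $\HL$-models.
\end{prop}

Unions of Henkin sets are Henkin sets, and disjoint unions of $\HL$-models are $\HL$-models. When we add points to a model, the old points always keep their successors. So truth at old points is unchanged, and Henkin sets remain Henkin sets.

A set $U$ is \textit{well-founded} if $R(x)\subseteq U$ for all $x\in U$ and $U$ contains no infinite path. By induction using (up), every well-founded set is a Henkin set. In particular, finite transitive irreflexive models are $\HL$-models.

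The first lemma describes what happens when transitivity fails.

\begin{lem}\label{paths}
Suppose $x\vDash\Box F\wedge\Diamond\Diamond Z\wedge\neg\Diamond Z$ in an $\HL$-model. Then for every $n\geq1$ there is a path $y_nR\cdots Ry_1Rz$ such that $y_1,\ldots,y_n$ satisfy $F$ and $z$ satisfies $Z$.
\end{lem}

\begin{proof}
Put $Y_0:=Z$ and $Y_{k+1}:=Z\vee(F\wedge\Diamond Y_k)$. The formula $Y_k$ is true at $y$ if and only if $y$ begins a path of the required form with $0\leq n\leq k$. So $Y_k$ implies $Y_{k+1}$. On $R(x)$, the formula $Y_{k+1}$ is equivalent to $\Diamond Y_k$.

Let $k\geq1$. Since $x\vDash\Box F\wedge\Diamond\Diamond Z$, some point of $R(x)$ satisfies $Y_k$. As $R(x)$ is a Henkin set, $\neg Y_k$ is not balanced on $R(x)$. Hence $Y_k$ and $\Diamond Y_k$ have different values at some $y\in R(x)$, which means that $y\vDash Y_{k+1}\wedge\neg Y_k$. This gives a path with $n=k+1$. Shorter paths are its final segments.
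\end{proof}

The second lemma supplies Henkin sets that are not well-founded. Let $U$ be a well-founded set in some model. Let $g_0,g_1,\ldots,j_0,j_1,\ldots$ be distinct points outside $U$ such that all of them, except possibly $j_0$, satisfy the same atoms, and
\begin{align*}
R(g_m)&=U\cup\{g_i\colon i<m\}&&(m\geq0),\\
R(j_m)&=U\cup\{g_i\colon i\geq0\}\cup\{j_i\colon i\geq m-1\}&&(m\geq1).
\end{align*}
The set $R(j_1)$, which consists of $U$ and all these points, is called a \textit{ladder} with \textit{base} $U$ and \textit{foot} $j_0$. The base is empty unless we say otherwise. This is essentially the model of \cite{Cre87}. What matters for us is that nothing is assumed about the successors of the foot.

\begin{lem}\label{ladder}
In a ladder, for each $m\geq1$, every formula balanced on $R(j_m)\setminus\{j_{m-1}\}$ is true throughout $R(j_m)$. The sets $R(g_m)$ for $m\geq0$ and $R(j_m)$ for $m\geq1$, including the ladder itself, are Henkin sets.
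\end{lem}

\begin{proof}
We first show by induction on $d$ that the points $g_i$ with $i\geq d$ and $j_i$ with $i>d$ all agree on formulas of depth at most $d$. For $d=0$, this is assumed. Each of the points $g_i$ with $i\geq d+1$ and $j_i$ with $i>d+1$ sees all of $U\cup\{g_0,\ldots,g_d\}$. By the induction hypothesis, its other successors agree with $g_d$ up to depth $d$. This gives the induction step.

Now let $A$ be balanced on $R(j_m)\setminus\{j_{m-1}\}$. Then $A$ is true on the well-founded set $U\cup\{g_i\colon i\geq0\}$. Therefore it is true at $j_i$ for all large $i$. By (down), it is true at $j_i$ for all $i\geq m-1$. In particular, $R(j_m)$ is a Henkin set. The sets $R(g_m)$ are well-founded.
\end{proof}

\section{Undecidability}

\begin{thm}\label{main}
The logic $\HL$ is undecidable. Moreover, provability in $\HL$ is $\Sigma_1$-complete for formulas with one atom, and also for formulas of depth at most three.
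\end{thm}

We prove the theorem by a reduction from the halting problem. A \textit{Minsky machine} has two counters and finitely many states, with an initial state $q_0$. Each state is either halting or carries one instruction of the form
\begin{itemize}
\item increment counter $i$ and go to $q'$, or
\item if counter $i$ is positive, decrement it and go to $q'$, and otherwise go to $q''$.
\end{itemize}
A \textit{configuration} is a triple $(q,k_1,k_2)$ consisting of a state and the values of the counters. It is $\Sigma_1$-complete to determine whether a given machine halts when started in $c_0=(q_0,0,0)$ \cite{Min67}. By alternating between two copies of the set of states, we may assume that every step changes the state. Fix such a machine.

Put $\rho(0)=0$. For $k>0$, let $\rho(k)$ be the element of $\{1,2,3\}$ congruent to $k$ modulo $3$. We shall repeatedly use that
\begin{equation}\label{rho}
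\rho(k)\neq\rho(l)\quad\text{whenever}\quad0<|k-l|\leq2.
\end{equation}
We introduce finitely many \textit{colours} of three kinds:
\begin{itemize}
\item \textit{counter colours} $(i,r)$, where $i\in\{1,2\}$ and $0\leq r\leq3$;
\item \textit{control colours} $(q,r_1,r_2)$, where $q$ is a state and $0\leq r_1,r_2\leq3$;
\item one further colour $\mu$.
\end{itemize}
Take an atom $P_\gamma$ for each colour $\gamma$. Inside formulas, $\gamma$ abbreviates $P_\gamma\wedge\bigwedge_{\delta\neq\gamma}\neg P_\delta$. So no point satisfies two colours.

The colour of a configuration $c=(q,k_1,k_2)$ is $[c]:=(q,\rho(k_1),\rho(k_2))$. We describe numbers and configurations by the formulas
\begin{gather*}
N^i_0:=(i,0),\qquad N^i_{k+1}:=(i,\rho(k+1))\wedge\Diamond N^i_k,\\
\Conf(c):=[c]\wedge\Diamond N^1_{k_1}\wedge\Diamond N^2_{k_2}.
\end{gather*}

A \textit{move} is a pair $([c],[c'])$, where $c$ is any non-halting configuration and $c'$ is the next one. The moves can be listed effectively, since it suffices to consider $k_1,k_2\leq4$. In a move $(\sigma,\tau)$, the colour $\sigma$ determines the new state, and it determines for each counter whether it is kept, decremented or incremented. It also determines the new value of $\rho$ for a counter that is kept or incremented.

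Let $(\sigma,\tau)$ be a move with $\sigma=(q,r_1,r_2)$ and $\tau=(q',r_1',r_2')$. For a counter $i$, write $\alpha=(i,r_i)$ and $\beta=(i,r'_i)$, and define $G^i$ according to what happens to this counter:
\[
\begin{array}{ll}
\text{kept:}&\Diamond\alpha\rightarrow\sigma;\\[3pt]
\text{decremented:}&(\Diamond\alpha\rightarrow\sigma)\wedge(\Diamond\beta\rightarrow\sigma\vee\alpha)\wedge\bigl(\alpha\rightarrow\bigwedge_{r\neq r_i'}\neg\Diamond(i,r)\bigr);\\[3pt]
\text{incremented:}&\neg\alpha\wedge(\Diamond\alpha\rightarrow\sigma\vee\beta).
\end{array}
\]
Put $G_{\sigma,\tau}:=\neg\Diamond\sigma\wedge G^1\wedge G^2$. Finally, with $\sigma$ ranging over all control colours, put
\begin{gather*}
\Phi:=\neg\mu\wedge(\Diamond\mu\rightarrow\Conf(c_0))\wedge\bigwedge_\sigma\Bigl(\Diamond\sigma\rightarrow\bigvee_{(\sigma,\tau)\text{ a move}}(\tau\wedge\Box G_{\sigma,\tau})\Bigr),\\
\Theta:=\Box\Phi\rightarrow\Box\Box\neg\mu.
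\end{gather*}
An empty disjunction is $\bot$. The formula $\Theta$ has depth three.

To obtain a formula with one atom, assign distinct positive integers $n(\gamma)$ to the colours and put
\[T_\gamma:=P\wedge\Diamond^{n(\gamma)}\top\wedge\Box^{n(\gamma)+1}\bot.\]
Let $\Theta^*$ be the result of substituting $\Diamond T_\gamma$ for each $P_\gamma$ in $\Theta$.

\begin{lem}\label{step}
Let $c$ be a configuration and $(\sigma,\tau)$ a move with $\sigma=[c]$. Let $c'$ be the configuration following $c$. If $x\vDash\tau\wedge\Box G_{\sigma,\tau}\wedge\Diamond\Conf(c)$ in an $\HL$-model, then $x\vDash\Conf(c')$.
\end{lem}

\begin{proof}
Write $G$ for $G_{\sigma,\tau}$. Fix a counter $i$, let $k$ be its value in $c$, and write $N_l$ for $N^i_l$. Let $\alpha$ and $\beta$ be as in the definition of $G^i$. Then $x\vDash\Diamond\Diamond N_k$, and $N_k$ implies $\alpha$. Note that a point satisfying $G$ sees no point satisfying $\sigma$.

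Suppose the counter is kept or decremented. If $x\nvDash\Diamond N_k$, then Lemma \ref{paths} with $F=G$ and $Z=N_k$ gives a path $y_2Ry_1Rz$. Since $z\vDash\alpha$, we get $y_1\vDash\sigma$, which contradicts $y_2\vDash G$. Hence $x\vDash\Diamond N_k$.

Suppose further that the counter is decremented, so that $k>0$. By what we have just proved, $x$ sees a point satisfying $G\wedge\alpha\wedge\Diamond N_{k-1}$. The last conjunct of $G^i$ yields $r_i'=\rho(k-1)$, so $N_{k-1}$ implies $\beta$. If $x\nvDash\Diamond N_{k-1}$, then Lemma \ref{paths} with $F=G$ and $Z=N_{k-1}$ gives a path $y_3Ry_2Ry_1Rz$. Here $y_1\vDash\sigma\vee\alpha$. As $y_2$ sees $y_1$, we have $y_1\vDash\alpha$. Then $y_2\vDash\sigma$, which contradicts $y_3\vDash G$. Hence $x\vDash\Diamond N_{k-1}$.

Suppose the counter is incremented. Then $N_{k+1}$ is $\beta\wedge\Diamond N_k$. Since $G$ implies $\neg\alpha$, we have $x\vDash\neg\Diamond N_k$. If $x\nvDash\Diamond N_{k+1}$, then Lemma \ref{paths} with $F=G\wedge\neg N_{k+1}$ and $Z=N_k$ gives a path $y_2Ry_1Rz$. Here $y_1\vDash\sigma\vee\beta$. As $y_2$ sees $y_1$, we have $y_1\vDash\beta$. Thus $y_1\vDash N_{k+1}$, which contradicts $y_1\vDash F$. Hence $x\vDash\Diamond N_{k+1}$.

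In each case, $x\vDash\Diamond N_{k'}$ and $r_i'=\rho(k')$, where $k'$ is the value of the counter in $c'$. Therefore $\tau=[c']$ and $x\vDash\Conf(c')$.
\end{proof}

\begin{lem}\label{halts}
If the machine halts, then $\HL\vdash\Theta$.
\end{lem}

\begin{proof}
Let $c_0,\ldots,c_n$ be the run, with $c_n$ halting. Suppose $\Theta$ is false at a point $x$ of an $\HL$-model. Since $\Phi$ implies $\neg\mu$, we have $x\vDash\Box\Phi\wedge\Diamond\Diamond\mu\wedge\neg\Diamond\mu$. By Lemma \ref{paths}, there is a path $x_{n+1}Rx_nR\cdots Rx_0Rz$ in which $z$ satisfies $\mu$ and all other points satisfy $\Phi$.

The second conjunct of $\Phi$ gives $x_0\vDash\Conf(c_0)$. If $l\leq n$ and $x_l\vDash\Conf(c_l)$, then the third conjunct gives a move $([c_l],\tau)$ with $x_{l+1}\vDash\tau\wedge\Box G_{[c_l],\tau}$. For $l<n$, Lemma \ref{step} then yields $x_{l+1}\vDash\Conf(c_{l+1})$. By induction, we reach a move $([c_n],\tau)$. No such move exists, because $c_n$ is halting. So $\HL\vdash\Theta$ by Proposition \ref{compl}.
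\end{proof}

\begin{lem}\label{runs}
If the machine does not halt, then $\HL\nvdash\Theta^*$.
\end{lem}

\begin{proof}
Let $c_0,c_1,\ldots$ be the run. We construct an $\HL$-model refuting $\Theta^*$.

\textit{The model.} It has the following \textit{coloured} points:
\begin{itemize}
\item a point $d^i_k$ of colour $(i,\rho(k))$ for each $i\in\{1,2\}$ and $k\geq0$;
\item two points $x_n$ and $x_n'$ of colour $[c_n]$ for each $n\geq0$;
\item a point $v$ of colour $\mu$.
\end{itemize}
Its \textit{uncoloured} points are a point $w$, a \textit{tag} $u_\gamma$ for each colour $\gamma$, and the points of pairwise disjoint ladders $L_X$, one for each set $X$ of colours. The atom $P$ is true exactly at the tags, and all other atoms are false everywhere. We say that a point \textit{avoids} $X$ if it is uncoloured or its colour is not in $X$.

We define sets of points $D_n$ and sets of colours $X_n$. Put $D_0=\{d^1_0,d^2_0\}$ and $X_0=\emptyset$. The set $X_{n+1}$ contains $[c_n]$. Its other elements, and the elements of $D_{n+1}$, are contributed by the two counters. If counter $i$ has value $k$ in $c_n$, its contribution depends on the step from $c_n$ to $c_{n+1}$ as follows:
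\[
\begin{array}{l|l|l}
&\text{to }D_{n+1}&\text{to }X_{n+1}\\\hline
\text{kept}&d^i_k&(i,\rho(k))\\[2pt]
\text{decremented}&d^i_k,\ d^i_{k-1}&(i,\rho(k)),\ (i,\rho(k-1))\\[2pt]
\text{incremented}&d^i_{k+1}&(i,\rho(k))
\end{array}
\]
Observe that
\begin{equation}\label{Dn}
\text{if counter $i$ has value $k$ in $c_n$ and $d^i_l\in D_n$, then $l\in\{k,k+1\}$.}
\end{equation}
Let $X_\infty$ consist of $\mu$ and all control colours.

Every coloured point sees the tag of its colour. Apart from these edges and those prescribed by the definition of a ladder, the successors are:
\[
\begin{array}{l|l}
\text{point}&\text{successors}\\\hline
\text{the foot of }L_X&\text{all points that avoid }X\\
u_\gamma&\text{the points }g_0,\ldots,g_{n(\gamma)-1}\text{ of }L_\emptyset\\
v,\ d^i_0&L_\emptyset\\
d^i_{k+1}&L_\emptyset\cup\{d^i_k\}\\
x_0&L_{X_0}\cup D_0\cup\{v\}\\
x_0'&L_{X_0}\cup D_0\\
x_{n+1}&L_{X_{n+1}}\cup D_{n+1}\cup\{x_n\}\\
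x'_{n+1}&L_{X_{n+1}}\cup D_{n+1}\cup\{x'_n\}\\
w&L_{X_\infty}\cup\{x_n,x_n'\colon n\geq0\}
\end{array}
\]

The formula $T_\gamma$ is true exactly at $u_\gamma$. A coloured point sees exactly one tag, while an uncoloured point sees either all tags or none. Hence, after the substitution of $\Diamond T_\delta$ for each $P_\delta$, the formula $\gamma$ is true exactly at the points of colour $\gamma$. In the rest of the proof, we read colours, $G_{\sigma,\tau}$ and $\Phi$ with this substitution applied.

\textit{It is an $\HL$-model.} By Lemma \ref{ladder} and (down) at the foot,
\begin{equation}\label{avoid}
\text{a formula balanced on $L_X$ is true at every point that avoids $X$.}
\end{equation}
So every set containing $L_\emptyset$ is a Henkin set. This covers the successor sets of $v$, $d^i_k$, $x_0$, $x_0'$ and the feet. Lemma \ref{ladder} covers the other points of the ladders, and also the tags, since $R(u_\gamma)=R(g_{n(\gamma)})$. The points $x_{n+1}$, $x_{n+1}'$ and $w$ remain.

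Let $A$ be balanced on $R(x_{n+1})$, and put $X=X_{n+1}$. By \eqref{avoid}, $A$ is true at all points that avoid $X$. Let counter $i$ have value $k$ in $c_n$. By \eqref{rho}, the point $d^i_{k+1}$ avoids $X$, so it satisfies $A$. There are three cases.
\begin{itemize}
\item If the counter is kept, then $d^i_k\in R(x_{n+1})$ and all successors of $d^i_k$ avoid $X$. By (up), $d^i_k\vDash A$.
\item If it is decremented, then $d^i_{k-1},d^i_k\in R(x_{n+1})$ and all successors of $d^i_{k-1}$ avoid $X$. Applying (up) twice, we get $d^i_{k-1}\vDash A$ and $d^i_k\vDash A$.
\item If it is incremented, then $d^i_{k+1}\in R(x_{n+1})$. By (down), $d^i_k\vDash A$.
\end{itemize}
Thus $A$ is true on $D_{n+1}$ and, by \eqref{Dn}, on $D_n$. A successor of $x_n$ outside $D_n$ is uncoloured, or is $v$, or is $x_{n-1}$. All these points avoid $X$; for $x_{n-1}$, this holds because every step changes the state. By (up), $x_n\vDash A$. So $A$ is true throughout $R(x_{n+1})$. The same argument applies to $R(x'_{n+1})$.

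Let $A$ be balanced on $R(w)$. By \eqref{avoid}, it is true at all uncoloured points and all points $d^i_k$. By (up) and induction on $n$, it is true at all $x_n'$. Another induction on $n$ shows that $x_n$ and $x_n'$ agree on formulas of depth at most $n$. Hence $A$ is true at $x_n$ for all large $n$, and by (down) for all $n$. So $A$ is true throughout $R(w)$.

\textit{It refutes $\Theta^*$.} Since $wRx_0Rv$, we have $w\vDash\Diamond\Diamond\mu$. It remains to check $\Phi$ on $R(w)$. No point of $R(w)$ has colour $\mu$. The only point of $R(w)$ that sees $v$ is $x_0$, and $x_0\vDash\Conf(c_0)$. The points $x_0$, $x_0'$ and the points of $L_{X_\infty}$ see no control colour. The points $x_{n+1}$ and $x'_{n+1}$ have colour $\tau=[c_{n+1}]$, and the only control colour they see is $\sigma=[c_n]$. Since $(\sigma,\tau)$ is a move, it suffices to verify $G_{\sigma,\tau}$ at each successor $y$ of $x_{n+1}$ or $x_{n+1}'$.

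If $y$ is a tag or lies in $L_{X_{n+1}}$, then $y$ is uncoloured and sees only points that avoid $X_{n+1}$. So $y$ satisfies $\neg\Diamond\sigma$. For each counter, it satisfies $\neg\alpha$ and falsifies the antecedents of all implications in $G^i$.

If $y$ is $x_n$ or $x_n'$, then $y\vDash\sigma\wedge\neg\Diamond\sigma$, and this implies $G_{\sigma,\tau}$.

Finally, let $y=d^i_l\in D_{n+1}$. Then $y\vDash\neg\Diamond\sigma$. The point $y$ neither has nor sees a colour of the other counter, so it satisfies $G^{3-i}$. To check $G^i$, let $k$ be the value of counter $i$ in $c_n$ and use \eqref{rho}.
\begin{itemize}
\item If the counter is kept, then $y=d^i_k$ does not see $\alpha$.
\item If it is decremented, then $d^i_k$ has colour $\alpha$ and sees no colour other than $\beta$, while $d^i_{k-1}$ has colour $\beta\neq\alpha$ and sees neither $\alpha$ nor $\beta$.
\item If it is incremented, then $y=d^i_{k+1}$ has colour $\beta\neq\alpha$.
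\end{itemize}
In each case, $y\vDash G^i$. Therefore $w\vDash\Box\Phi$, and $\Theta^*$ is false at $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The formulas $\Theta$ and $\Theta^*$ are computed from the machine, and $\Theta^*$ is a substitution instance of $\Theta$. By Lemmas \ref{halts} and \ref{runs},
\[\text{the machine halts}\Longleftrightarrow\HL\vdash\Theta\Longleftrightarrow\HL\vdash\Theta^*.\]
Since $\HL$ is recursively enumerable, the theorem follows.
\end{proof}

The reduction also measures how incomplete $\HL$ is. Recall that the formulas valid in all Kripke frames of $\HL$ are exactly the theorems of $\GL$ \cite{BooSam85}.

\begin{cor}
The set of formulas that are valid in all Kripke frames of $\HL$ but unprovable in $\HL$ is $\Pi_1$-complete.
\end{cor}

\begin{proof}
This set is $\Pi_1$ because $\GL$ is decidable. Since $\GL\vdash\Box\Phi\rightarrow\Box\Box\Phi$ and $\Phi$ implies $\neg\mu$, we have $\GL\vdash\Theta$ for every machine. So $\Theta$ belongs to the set if and only if the machine does not halt.
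\end{proof}

\section{Decidable Fragments}

We now show that neither bound in Theorem \ref{main} can be improved.

\begin{prop}
Provability in $\HL$ is decidable for formulas without atoms.
\end{prop}

\begin{proof}
Let $h(x)\leq\infty$ be the supremum of the lengths of paths from $x$. Suppose $h(x)>k$ in an $\HL$-model. Then $\Box^k\bot$ fails somewhere in $R(x)$, so it is not balanced on $R(x)$. Hence $x$ sees a point satisfying $\Box^{k+1}\bot\wedge\neg\Box^k\bot$, that is, a point $y$ with $h(y)=k$. It follows that
\[\{\min(h(y),d)\colon y\in R(x)\}=\{k\colon k<\min(h(x),d+1)\}.\]
By induction on $d$, the truth value at $x$ of an atom-free formula of depth at most $d$ depends only on $\min(h(x),d)$, and not on the $\HL$-model. So such a formula is provable if and only if it is true at all points of a strict linear order with $d+1$ elements.
\end{proof}

\begin{thm}\label{two}
Provability in $\HL$ is decidable for formulas of depth at most two.
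\end{thm}

Until the end of this section, we restrict the language to the finitely many atoms of the given formula. Proposition \ref{compl} still holds, since other atoms can be replaced by $\bot$ in a proof.

A \textit{letter} is a truth assignment to the atoms. The \textit{type} of a point is the pair $(a,V)$, where $a$ is its letter and $V$ is the set of letters of its successors. We identify a set of letters, or a set of types, with a formula that defines it. A set of types is \textit{realizable} if it is the set of types of the points of some Henkin set in some $\HL$-model.

The truth value at $x$ of a formula of depth at most two can be computed from the letter of $x$ and the set of types occurring in $R(x)$. In an $\HL$-model, this set is realizable. Conversely, to any $\HL$-model we can add a point with any letter whose successors form a prescribed Henkin set. So it suffices to decide realizability.

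Fix a set of types $\T$. We define \textit{grounded} types inductively: $(a,V)\in\T$ is grounded if for every $b\in V$ there is a grounded type $(b,V')$ with $V'\subseteq V$. Given sets of letters $E$ and $D$, we call $(a,V)\in\T$ \textit{active} if $V\subseteq D$ and $V\cap E\neq\emptyset$. Let $(E,D)$ be the least pair satisfying the following conditions:
\begin{enumerate}
\item[(a)] $E\subseteq D$, and $a\in D$ whenever $(a,V)$ is grounded or active;
\item[(b)] if $(a,V)\in\T$ and $a\in E$, then $V\subseteq E$;
\item[(c)] if $(a,V)$ is grounded and $a\in V$, then $a\in E$;
\item[(d)] if $k\geq1$, the types $(a_1,V_1),\ldots,(a_k,V_k)$ are active, $a_0=a_k$, and $a_{i-1}\in V_i$ for $1\leq i\leq k$, then $a_0\in E$.
\end{enumerate}
These are monotone closure conditions on finite sets, so the least pair exists and can be computed. Theorem \ref{two} therefore follows from the next two lemmas.

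\begin{lem}
If $\T$ is realizable, then every type in $\T$ is grounded or active.
\end{lem}

\begin{proof}
Let $S$ be a Henkin set realizing $\T$ in an $\HL$-model. Put $B_0:=E$ and $B_{k+1}:=E\vee(\T\wedge\Box B_k)$. Let $W_k$ be the set of points satisfying $B_k\wedge\neg E$. Then $\emptyset=W_0\subseteq W_1\subseteq\cdots$, and all points of these sets have types in $\T$. A successor of a point of $W_{k+1}$ lies in $W_k$ or has its letter in $E$. Hence a path inside $W_k$ has at most $k$ points.

We prove by induction on $k$ that, for each $x\in W_k$ of type $(a,V)$,
\begin{itemize}
\item if $V\cap E\neq\emptyset$, then $(a,V)$ is active;
\item if $V\cap E=\emptyset$, then $(a,V)$ is grounded, and $V'\subseteq V$ for the type $(b,V')$ of every successor of $x$.
\end{itemize}
Let $x\in W_{k+1}$. The induction hypothesis and (a) give $V\subseteq D$, which proves the first claim. Suppose $V\cap E=\emptyset$. Then $x\vDash\Box(B_k\wedge\neg E)$. If $x\vDash\Diamond\Diamond\neg V$, then Lemma \ref{paths} with $Z=\neg V$ gives arbitrarily long paths inside $W_k$, which is impossible. So each successor of $x$ lies in $W_k$ and has a type $(b,V')$ with $V'\subseteq V$. These types are grounded by the induction hypothesis, and hence so is $(a,V)$.

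Now consider a path inside $\bigcup_kW_k$. It has an initial part where $V\cap E\neq\emptyset$ and the types are active. In the remaining part, the types are grounded and the sets $V$ decrease. A letter repeated in the initial part would belong to $E$ by (d). A letter repeated in the remaining part would belong to the set $V$ at its first occurrence there, and so to $E$ by (c). But no letter on the path is in $E$. Thus the path has at most $n$ points, where $n$ is twice the number of letters.

For $l\geq1$, every point of $W_{l+1}\setminus W_l$ sees a point of $W_l\setminus W_{l-1}$. Consequently $W_{n+1}=W_n$, so $B_n$ and $B_{n+1}$ are equivalent in the model. It follows that $B_n$ is balanced on $S$. Indeed, at a point of $S$ with letter in $E$, both $B_n$ and $\Box B_n$ are true by (b). At the other points of $S$, the formula $B_{n+1}$ is equivalent to $\Box B_n$.

Hence $B_n$ is true throughout $S$. So a point of $S$ of type $(a,V)$ lies in $W_n$ or has $a\in E$. The first case was treated above. In the second case, $V\subseteq E\subseteq D$, so the type is active if $V\neq\emptyset$ and grounded otherwise.
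\end{proof}

\begin{lem}
If every type in $\T$ is grounded or active, then $\T$ is realizable.
\end{lem}

\begin{proof}
Let $\mathcal{B}$ be the set of formulas $B$ such that $\HL\vdash\T\rightarrow(B\leftrightarrow\Box B)$. Call a point of an $\HL$-model \textit{good} if it satisfies all formulas of $\mathcal{B}$. A point with type in $\T$ is good if and only if all its successors are good. We first show that every type in $\T$ is the type of a good point.

Every grounded type $(a,V)$ is the type of the root of a finite transitive irreflexive model in which all types belong to $\T$. To see this by induction, take such models for the types $(b,V')$ with $b\in V$ and $V'\subseteq V$ given by the definition, and add a root with letter $a$ that sees all their points. All points of such a model are good, by well-founded induction.

For the other types, we use the following construction. To a disjoint union of $\HL$-models, add a ladder $L_e$ for each letter $e$, all of whose points have letter $e$. Add any further points, each of which sees at least the whole of some $L_e$. Let the feet of the new ladders see all points. By Lemma \ref{ladder} and (down), every set containing some $L_e$ is a Henkin set, so the result is an $\HL$-model.

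Let $E'$ be the set of letters $e$ such that all points with letter $e$, in all $\HL$-models, are good. Let $D'$ be the set of letters of good points. Suppose $(a,V)$ is active with respect to $(E',D')$. Choose $e\in V\cap E'$ and a good point $y_b$ with letter $b$ for each $b\in V$. In the above construction,
\[Y(a,V):=L_e\cup\{y_b\colon b\in V\}\]
is a set of good points whose set of letters is $V$. A new point with letter $a$ and with this set of successors is a good point of type $(a,V)$.

We check that $(E',D')$ satisfies (a)--(d).

(a) Every letter occurs in a one-point $\HL$-model, so $E'\subseteq D'$. The rest has just been shown.

(b) Let $(a,V)\in\T$ and $a\in E'$. Let $y$ be any point of an $\HL$-model with letter in $V$. Add a point with letter $a$ that sees $y$ and the ladders $L_e$ for $e\in V$. This point has type $(a,V)$ and is good. Hence $y$ is good.

(c) Let $(a,V)$ be grounded with $a\in V$, and let $U$ be the finite model for this type. The set of letters occurring in $U$ is $V$. Let $y$ be any point with letter $a$ in an $\HL$-model disjoint from $U$. Add to the union of the two models new points $g_m$ ($m\geq0$) and $j_m$ ($m\geq1$) with letter $a$, forming a ladder with base $U$ and foot $y$. By Lemma \ref{ladder}, this gives an $\HL$-model. All new points have type $(a,V)$, so every $B\in\mathcal{B}$ is balanced on $R(j_1)\setminus\{y\}$. By the same lemma, $y$ is good.

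(d) Extend the given sequence of types $(a_n,V_n)$ periodically to all $n\geq1$. Let $x_0$ be any point of an $\HL$-model with letter $a_0$. Since $a_0\in V_1\subseteq D'$, there is a good point $x_0'$ with the same letter. For $n\geq1$, add points $x_n$ and $x_n'$ with letter $a_n$ such that
\[R(x_n)=Y(a_n,V_n)\cup\{x_{n-1}\},\qquad R(x'_n)=Y(a_n,V_n)\cup\{x'_{n-1}\}.\]
Both points have type $(a_n,V_n)$. By induction on $n$, the point $x_n'$ is good and agrees with $x_n$ on formulas of depth at most $n$. So each $B\in\mathcal{B}$ is true at $x_n$ for large $n$, and by (down) at $x_0$. Hence $x_0$ is good.

By minimality, $E\subseteq E'$ and $D\subseteq D'$. So every active type is also active with respect to $(E',D')$. Thus every type in $\T$ is the type of a good point. Passing to the theory of that point, we may take it in the canonical model of $\HL$.

Let $S$ be the set of all good points of the canonical model with types in $\T$. It remains to show that $S$ is a Henkin set. Let $A$ be balanced on $S$. Then $\mathcal{B}\cup\{\T,\neg(A\leftrightarrow\Box A)\}$ is inconsistent in $\HL$. Since $\mathcal{B}$ is closed under finite conjunctions, there is $B\in\mathcal{B}$ with $\HL\vdash\T\wedge B\rightarrow(A\leftrightarrow\Box A)$. Under the assumption $\T$, the formulas $\Box(A\wedge B)$, $\Box A\wedge B$ and $A\wedge B$ are then equivalent in $\HL$. So $A\wedge B\in\mathcal{B}$, and $A$ is true throughout $S$.
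\end{proof}

\section{Failure of Interpolation}

We write $A\vdash_{\HL}B$ if $B$ can be derived from $A$ and the axioms of $\HL$ by modus ponens and necessitation. In this case, every $\HL$-model in which $A$ is true everywhere makes $B$ true everywhere. Since $\HL\vdash A\rightarrow B$ implies $A\vdash_{\HL}B$, the following theorem refutes both Craig interpolation and deductive interpolation.

\begin{thm}
There are formulas $A$ and $B$ such that $\HL\vdash A\rightarrow B$, but no formula $C$ in their common atoms satisfies both $A\vdash_{\HL}C$ and $C\vdash_{\HL}B$.
\end{thm}

\begin{proof}
Put
\begin{gather*}
F_1:=P_1\wedge(\neg Q\rightarrow\Box\neg P_1),\qquad F_2:=P_2\wedge(Q\rightarrow\Box\neg P_2),\\
A:=Q_0\rightarrow\Box F_1,\qquad B:=Q_0\wedge\Box F_2\rightarrow\Box\Box\bot.
\end{gather*}
The common atoms are $Q$ and $Q_0$.

Let $F:=F_1\wedge F_2$. No point satisfying $F$ sees a point satisfying $F$. If $A\rightarrow B$ is false at a point $x$ of an $\HL$-model, then $x\vDash\Box F\wedge\Diamond\Diamond\top$, and so $x\vDash\Diamond\Diamond\neg F$. Lemma \ref{paths} with $Z=\neg F$ gives points $y_2Ry_1$ that both satisfy $F$, which is impossible. Hence $\HL\vdash A\rightarrow B$.

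Let $\mathcal{M}_0$ consist of two disjoint ladders $L_1$ and $L_2$ whose feet see all of $L_1\cup L_2$. Let $Q$ be true exactly on $L_1$, and let all other atoms be false. By Lemma \ref{ladder}, this is an $\HL$-model.

For $i=1,2$, we extend $\mathcal{M}_0$ to a model $\mathcal{M}_i$ by adding a point $w_i$ and a copy $\hat y$ of every point $y$ of $\mathcal{M}_0$. The atoms true at $\hat y$ are $P_i$ and those true at $y$. If $y$ is a point of $L_i$ other than its foot, put $R(\hat y)=\{\hat z\colon z\in R(y)\}$. For all other $y$, put $R(\hat y)=R(y)$. The point $w_i$ sees exactly the copies, and the only atom true at $w_i$ is $Q_0$.

The copies of the points of $L_i$ form a ladder whose foot sees all of $\mathcal{M}_0$. A formula balanced on $R(w_i)$ is true on this ladder by Lemma \ref{ladder}. It is then true on $\mathcal{M}_0$ by (down), and at the remaining copies by (up). Every other successor set is a successor set of $\mathcal{M}_0$ or is covered by Lemma \ref{ladder}. So $\mathcal{M}_i$ is an $\HL$-model.

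In $\mathcal{M}_i$, the copies of the points of $L_{3-i}$ see only points of $\mathcal{M}_0$, where $P_i$ is false. Hence $w_i\vDash\Box F_i$. It follows that $A$ is true everywhere in $\mathcal{M}_1$, whereas $B$ is false at $w_2$ in $\mathcal{M}_2$.

By induction on formulas, $\hat y$ and $y$ agree on all formulas in the atoms $Q$ and $Q_0$, in either model. Therefore $w_1$ and $w_2$ also agree on these formulas. Now let $C$ be such a formula with $A\vdash_{\HL}C$. Then $C$ is true everywhere in $\mathcal{M}_1$, and hence everywhere in $\mathcal{M}_2$. Since $B$ is false at $w_2$, we conclude that $C\nvdash_{\HL}B$.
\end{proof}

\end{document}
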